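\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Vanishing surface tension selects the analytic fingers]{Vanishing Surface Tension Selects the Analytic Saffman--Taylor Fingers with Kinetic Undercooling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Hele-Shaw channel with kinetic undercooling $c$ carries a continuum of corner-free travelling fingers, of which only a discrete set is expected to be analytic. Gardiner, McCue, Dallaston and Moroney conjectured that the analytic ones are singled out by adding surface tension $\sigma$ and letting $\sigma\to0$ at fixed $c$. We prove for every $c>0$ that a $C^2$ limit of fingers with $\sigma\to0$ is analytic. For small $c$ we prove the converse, apart from a bounded number of the narrowest branches. The selected widths satisfy $(2\lambda_n-1)^{3/2}=2c(1-\lambda_n)(n+\frac3{10}+o(1))$, with exactly one for each large $n$ in any range $\lambda\le\lambda_1<1$. No assumption on Stokes constants and no numerical input is used.
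\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Without regularization, a Hele-Shaw channel admits a travelling finger of every relative width $\lambda\in(0,1)$, whereas experiments produce $\lambda\approx\frac12$ \cite{ST}. Computations \cite{MS,VB} and asymptotics beyond all orders \cite{CDHPP} showed that surface tension leaves a discrete set of widths. A rigorous theory, conditional on the zeros of a Stokes constant, is due to Tanveer and Xie \cite{TX,XT}.

Kinetic undercooling behaves differently. Chapman and King \cite{CK} found formally a discrete family of \emph{analytic} fingers whose widths tend to $\frac12$. Xie \cite{X} proved existence of such fingers for small undercooling, provided that a Stokes constant has a simple zero. However, Dallaston and McCue \cite{DM} computed a whole continuum of corner-free fingers. Its members fail to be analytic only through a weak singularity at the tip, and nothing in the model excludes them. Kinetic undercooling therefore selects a width only if there is a reason to demand analyticity.

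Gardiner, McCue, Dallaston and Moroney \cite{G} proposed such a reason. Their hypothesis is that fingers with both undercooling and surface tension are analytic, and converge to the analytic fingers of \cite{CK} when the surface tension is removed. They supported it by numerical extrapolation. Xie \cite[\S5]{X} reports that the methods of \cite{TX,XT} did not suffice to prove it. This hypothesis is the subject of the present paper.

\subsection{Mathematical Formulation}
The channel is $|y|<\pi/2$. The finger is symmetric about $y=0$, fills a fraction $\lambda$ of the channel, and has speed $U=1/\lambda$. Let $\Omega$ be the fluid region and $\Gamma$ the interface. Let $(\cos\theta,\sin\theta)$ be the normal pointing into $\Omega$, and $\kappa$ the curvature, positive for a convex finger. The velocity potential satisfies
\begin{gather}
\Delta\phi=0\ \text{ in }\Omega,\qquad \phi_y=0\ \text{ on }y=\pm\tfrac\pi2,\qquad \nabla\phi\to(1,0)\ \text{ as }x\to+\infty,\\
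\partial_n\phi=U\cos\theta,\qquad \phi=\sigma\kappa+cU\cos\theta\qquad\text{on }\Gamma .
\end{gather}
Here $\sigma\ge0$ is the surface tension and $c>0$ the kinetic undercooling.

Let $z(\tau)$ map the strip $0<\re\tau<\pi/2$ conformally onto $\Omega$, with $z(\bar\tau)=\overline{z(\tau)}$. The line $\tau=it$ corresponds to $\Gamma$, with the tip at $t=0$. The line $\re\tau=\pi/2$ corresponds to the walls, and $\tau=\pi/2$ to $x=+\infty$. In the frame of the finger the complex potential is $U(1-\lambda)\log\cos\tau$ up to a constant. After a translation in $x$, the problem becomes
\begin{equation}\label{main}
u(t):=\re z(it)+(1-\lambda)\log\cosh t=\eps\kappa+c\cos\theta,\qquad \eps=\lambda\sigma,
\end{equation}
where $e^{i\theta}=z'/|z'|$ and $\kappa=\theta_t/|z'|$. A \emph{finger} is a solution for which $z$ is $C^2$, with $z'\neq0$, up to the imaginary axis. It is \emph{analytic} if $\Gamma$ is a real-analytic curve. The Saffman--Taylor solution, for $\sigma=c=0$, is given by
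\[
z_0'(\tau)=\frac{\lambda+(1-\lambda)\sin\tau}{\cos\tau},\qquad z_0(0)=0 .
\]

\subsection{Notations}
Put $\xi=\sin\tau$ and $\gamma=\lambda/(1-\lambda)$. The upper half of $\Omega$ corresponds to the first quadrant of the $\xi$-plane. The centre line ahead of the finger is $0<\xi<1$ and is called the \emph{axis}. The wall is $\xi>1$. The $L^2(\mathbb R)$ norm is $\|\cdot\|$, and $K$ denotes positive constants. In Sections 3 and 5 and in the appendix, $\lambda$ lies in a fixed interval $[\frac12,\lambda_1]$ with $\lambda_1<1$, and constants do not depend on $\lambda$, $c$ or $\sigma$.

We write $z_j\to z$ if $\lambda_j\to\lambda$ and $z_j'\to z'$ uniformly near $\tau=0$ in the closed strip. This is only $C^1$ convergence near the tip.

\subsection{Main Results}
The first theorem has no smallness assumption on $c$.

\begin{theorem}\label{T1}
Let $c>0$.
\begin{enumerate}
\item[(a)] Every finger with $\sigma>0$ is analytic.
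\item[(b)] Let $z_j$ be fingers with undercooling $c$ and surface tensions $0<\sigma_j\to0$. Suppose that $z_j\to z$, where $z$ is a finger with $\sigma=0$. Assume either that $c\kappa<\frac12$ at the tip of $z$, or that the curvatures converge uniformly near the tip. Then $z$ is analytic.
\end{enumerate}
\end{theorem}

For small $c$ and $\sigma=0$, Proposition \ref{Pex} below gives a finger $\Gamma_\lambda$ for every $\lambda\in[\frac12,\lambda_1]$. It is within $O(c)$ of the Saffman--Taylor finger and is locally unique. These fingers form the continuum from which the selection is made. Define the increasing function
\begin{equation}\label{N}
N(\lambda)=\frac{(2\lambda-1)^{3/2}}{2c(1-\lambda)}-\frac3{10}.
\end{equation}

\begin{theorem}\label{T2}
Given $\lambda_1\in(\frac12,1)$, there are $n_0$ and $c_0>0$ with the following property. Let $0<c<c_0$ and let $n$ be an integer with $n_0\le n\le N(\lambda_1)-\frac12$. Then there is $\lambda_n$ with $|N(\lambda_n)-n|<\frac12$ such that, for $|N(\lambda)-n|\le\frac12$, the following are equivalent:
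\begin{enumerate}
\item[(i)] $\lambda=\lambda_n$;
\item[(ii)] $\Gamma_\lambda$ is analytic;
\item[(iii)] $\Gamma_\lambda$ is a limit of fingers with undercooling $c$ and surface tensions $0<\sigma_j\to0$.
\end{enumerate}
Moreover, for every sufficiently small $\sigma>0$ there is a finger with parameters $(\sigma,c)$, and these fingers converge to $\Gamma_{\lambda_n}$ locally in $C^2$ as $\sigma\to0$. Finally, $N(\lambda_n)-n\to0$ as $n\to\infty$ and $c\to0$, uniformly in the stated range.
\end{theorem}

Thus $\lambda_n-\frac12$ is comparable to $(nc)^{2/3}$, and on each of these branches the limit $\sigma\to0$ followed by $c\to0$ gives the width $\frac12$. A quantization rule of this type was derived formally in \cite{CK}.

The main difficulty is that the singularity of $\Gamma_\lambda$ at the tip has order about $1/c$. No estimate of fixed order can detect it. We detect it instead by continuing the unit normal $g=e^{i\theta}$ into the fluid. A finger is analytic exactly when $g$ is real on the axis, and this property passes to the limit $\sigma\to0$.

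Section 2 introduces a relaxed problem with one additional unknown $a$, and the equation for $g$. Section 3 solves the relaxed problem uniformly as $\sigma\to0$. Section 4 shows that $a$ has the sign of $\im g$ on the axis and proves Theorem \ref{T1}(b). Section 5 computes this sign for $\sigma=0$ and proves Theorem \ref{T2}.

Relaxing a condition at the tip goes back to \cite{VB}. The use of a linear equation for an imaginary part on the axis comes from \cite{XT,X}. The link between a divergent inner series and a nonzero Stokes constant is familiar from exponential asymptotics; see \cite{KS}.

\section{Formulation of Equivalent Problems}

\subsection{The relaxed problem}
For real even $u(t)=\int\hat u(k)e^{-ikt}dk$ in $H^3(\mathbb R)$, put
\begin{equation}\label{h}
h(\tau)=\int\hat u(k)\,\frac{\cosh k(\frac\pi2-\tau)}{\cosh(\pi k/2)}\,dk,\qquad z=z_0+h,\qquad \eta=\frac{h'}{z_0'} .
\end{equation}
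Then $h(it)$ is obtained from $u$ by the multiplier $1+\tanh(\pi k/2)$, and $\re h(it)=u$. The function $h$ is $C^2$ in the closed strip and tends to zero at its ends. It is even about $\pi/2$, so it is holomorphic in $\re\xi>0$, and it is real for $\xi>0$. Since $\eta=h_\xi(1-\xi^2)/(\lambda+(1-\lambda)\xi)$, on bounded sets of $\xi$ we have
\begin{equation}\label{eta}
|\eta|\le K\|u\|_{H^3}|1-\xi|,\qquad |\eta_\xi|\le K\|u\|_{H^3}.
\end{equation}

If $\|u\|_{H^3}$ is small, $z$ is univalent. Indeed, $p=-\log(1-\xi^2)$ maps the quadrant onto a convex strip, and
\[
\frac{dz}{dp}=(1+\eta)\frac{\lambda+(1-\lambda)\xi}{2\xi}
\]
has argument close to $[-\pi/2,0]$. So $z$ is injective there. It maps the quadrant onto the part of the upper half-channel outside a curve of width $\lambda$, and symmetry gives the rest. Hence small zeros of
\[
\mathcal F(u)=u-\eps\kappa-c\cos\theta
\]
are fingers.

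Fix a smooth even cutoff $\varsigma$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Let
\[
\rho(t)=\varsigma(t)\,\sigma^{3/2}\rho_1(|t|/\sqrt\sigma),\qquad \rho_1(s)=s-\log(1+s).
\]
The \emph{relaxed problem} is to find $u$ and $a\in\mathbb R$ such that
\begin{equation}\label{rel}
\mathcal F(u)=a\rho .
\end{equation}
For $\sigma=0$ we set $a\rho=0$. From $0<t<1$, the function $\rho$ continues holomorphically to the first quadrant of $\tau=it$, with $\rho_\tau=-\sigma\tau/(\sqrt\sigma-i\tau)$. Therefore
\begin{equation}\label{rho}
|\rho_\tau|\le\sqrt\sigma\,|\tau|\ \text{ in the quadrant},\qquad \im\rho_\tau<0\ \text{ for }\tau>0 .
\end{equation}

\subsection{The equation for the normal}
Along $\Gamma$, let $g=e^{i\theta}$ and $P=dg/dz$. Then $P=\kappa$ and $d\bar z/dz=-g^{-2}$. Equation \eqref{rel} reads
\[
z+\bar z+2(1-\lambda)\log\cos\tau=2\eps P+c(g+g^{-1})+2a\rho .
\]
Differentiating along $\Gamma$ gives
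\begin{equation}\label{ode}
g_\tau=z'P,\qquad 2\eps P_\tau=z'\big[(1-g^{-2})(1-cP)-(1-f)-e\big],
\end{equation}
where
\[
f=1-\frac{2(1-\lambda)\tan\tau}{z'},\qquad e=\frac{2a\rho_\tau}{z'} .
\]
For $\eps=0$ the left side of the second equation is omitted. The coefficients $z'$ and $f$ are holomorphic in the strip, continuous up to $\Gamma$, and real on the axis. For $a=0$, in terms of the arclength $s$ from the tip, \eqref{ode} is
\begin{equation}\label{real}
\eps\kappa_s=q-(1-c\kappa)\sin\theta,\qquad q=\frac{(1-\lambda)\tanh t}{|z'|}.
\end{equation}
If $\sigma=0$, it follows that $\sin\theta\ne0$ away from the tip. The tip curvature $\kappa_*$ then satisfies
\begin{equation}\label{tip}
\kappa_*(1-c\kappa_*)=(1-\lambda)/\alpha^2,\qquad \alpha=z'(0)>0 .
\end{equation}
In particular $0<c\kappa_*<1$.

\begin{lemma}\label{Lref}
A finger with $\sigma>0$ is analytic. A finger with $\sigma=0$ is analytic if and only if $g$ extends holomorphically to a neighbourhood of $0$ in the first quadrant of $\tau$, continuously up to its boundary, and is real on the axis.
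\end{lemma}

\begin{proof}
Suppose that $g$ extends holomorphically to a half-disc centred on the imaginary axis, continuously up to the diameter. There $|g|=1$ and $z'/g$ is real. By Schwarz reflection, $g$ and $z'/g$ extend across the diameter, and so does $z'$.

Wherever \eqref{ode} is a regular differential equation, Picard iteration in a half-disc gives such an extension; it agrees with $g$ on the diameter by uniqueness. This covers every point if $\sigma>0$, and every point except the tip if $\sigma=0$. At the tip, an extension that is real on the axis reflects to a half-disc. Conversely, if $\Gamma$ is analytic, then $g=(z'(\tau)/z'(-\tau))^{1/2}$ near $0$, and this is real for real $\tau$.
\end{proof}

This proves Theorem \ref{T1}(a).

\section{Solution to the Relaxed Problem}

In this section $c$ is small and $0\le\sigma\le c^4$. We use spaces $X$ and $Y$ with the norms
\[
\|w\|_Y^2=\sum_{j=0}^3\|(c\partial_t)^jw\|^2,\qquad
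\|w\|_X=\|w\|_Y+c\|w'\tanh t\|_Y+\sigma\|w''\|_Y .
\]
Note that $\|\rho\|_Y$, $c^3\|\rho'''\|$ and $c^3\sigma^{1/4}$ are comparable.

\subsection{The linearized equation}
Evaluate $z_0'$ at $\tau=it$, and put
\[
A=|z_0'|z_0'=A_1+iA_2,\qquad b=(1-\lambda)\tanh t .
\]
Then $A_1>0$, $A_2=|z_0'|b$, $A(0)=\lambda^2$, and $|A|$ is bounded above and below. Let $H(t)$ be the boundary value of the function \eqref{h} built from $w$. Linearization gives
\[
\mathcal F'(0)w=w+\re\big[A^{-1}(\eps H''-cbH')\big]+\eps\re(BH'),
\]
where $B$ is bounded. All the coefficients have derivatives in the Schwartz class.

Let $\Pi$ be the projection on the frequencies $k>0$, and put
\[
W=\Pi w,\qquad L=1+A^{-1}(\eps\partial^2-cb\partial).
\]
The multiplier taking $w$ to $H-2W$ decays exponentially. If $m$ is one of the coefficients and $j=1,2$, then $(1-\Pi)m\partial^j\Pi$ and $\Pi m\partial^j(1-\Pi)$ are bounded from $L^2$ to $H^3$. This is because their Fourier kernels involve only frequencies of opposite signs, for which $|k|+|k'|=|k-k'|$. Also $\eps\|w'\|_Y\le K\sqrt\sigma\|w\|_X$. Consequently $\|w\|_X$ and $\|W\|_X$ are comparable, and
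\begin{equation}\label{toep}
\|\Pi\mathcal F'(0)w-LW\|_Y+\|(1-\Pi)LW\|_Y\le Kc\|W\|_X .
\end{equation}

\begin{lemma}\label{Len}
If $W=\Pi W$, then
\[
[W]:=\|W\|+c\|bW'\|+\eps\|W''\|\le Kc^{-1/2}\|LW\| .
\]
\end{lemma}

\begin{proof}
Write $AL=L_1+L_2$ with $L_1=\eps\partial^2+A_1$ and $L_2=-cb\partial+iA_2$. Let $\Lambda$ be the multiplier $|k|$, so that $W'=-i\Lambda W$. With $\beta=|z_0'|^{1/2}b$,
\[
\|L_2W\|^2=c^2\|bW'\|^2+\|A_2W\|^2+2c\re\langle\beta\Lambda W,\beta W\rangle .
\]
Since $\Lambda\ge0$ and $[\beta,\Lambda]$ is bounded, the last term is at least $-Kc\|W\|\|bW\|$. Integration by parts gives
\[
2\re\langle L_1W,L_2W\rangle=\eps c\!\int b'|W'|^2+c\!\int(A_1b)'|W|^2+O(\eps\|W\|\|W'\|).
\]
Here $b'>0$, $(A_1b)'\ge-Kb^2$, and $\eps\|W\|\|W'\|\le Kc^2[W]^2$. Hence
\begin{equation}\label{en}
\|L_1W\|^2+c^2\|bW'\|^2+\|bW\|^2+\eps c\!\int b'|W'|^2\le K\|LW\|^2+Kc^2[W]^2 .
\end{equation}
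Next,
\[
\re\langle L_1W,b'W\rangle=\int(A_1b'+\tfrac\eps2b''')|W|^2-\eps\int b'|W'|^2 .
\]
As $A_1b'+b^2\ge1/K$, this bounds $\|W\|^2$ by $K/c$ times the left side of \eqref{en}. The same bound follows for $[W]^2$, because $\eps\|W''\|\le\|L_1W\|+K\|W\|$. The resulting error $Kc[W]^2$ is absorbed.
\end{proof}

\begin{lemma}\label{Llin}
Let $\mathcal L$ act on real even functions, with $\|\mathcal L-\mathcal F'(0)\|_{X\to Y}\le Kc$. For each real even $r\in Y$, the equation $\mathcal Lw=r+a\rho$ has a unique real solution $(w,a)$, and
\begin{equation}\label{inv}
\|w\|_X+\|a\rho\|_Y\le Kc^{-3/4}\|r\|_Y .
\end{equation}
For $\sigma=0$ the unknown $a$ is absent.
\end{lemma}

\begin{proof}
\emph{The estimate.} Suppose that $W=\Pi W$ and $LW=r+a\Pi\rho$, allowing complex $a$. For $j\le3$, the commutator $[(c\partial)^j,L]W$ has $L^2$ norm at most $Kc\|W\|_X$. Lemma \ref{Len} therefore gives
\begin{equation}\label{e1}
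\|W\|_X\le Kc^{-1/2}(\|r\|_Y+\|a\rho\|_Y).
\end{equation}
For $\sigma>0$, put $l=\sqrt{\eps/c}\le c^{3/2}$ and
\[
\psi(t)=\exp\Big(-\frac{i\lambda t}{\sqrt\eps}-\frac{(1-\lambda)t^2}{4l^2}\Big).
\]
In $L^*(\bar A\psi)=\bar A\psi+\eps\psi''+c(b\psi)'$, the terms of orders $1$ and $\sqrt c$ cancel. Thus $\|L^*(\bar A\psi)\|\le Kc\|\psi\|$.

The spectrum of $\psi$ is concentrated at $k=\sqrt{\lambda/\sigma}$, with relative width $O(\sqrt c)$. Up to a negligible contribution from the cutoff, $\rho'''=-2\sgn t\,(1+|t|/\sqrt\sigma)^{-3}$. Hence, as $c\to0$,
\[
|\langle\Pi\rho''',\bar A\psi\rangle|=4\lambda^2\sqrt\sigma\Big(\int_0^\infty\frac{\sin(\sqrt\lambda\,s)}{(1+s)^3}\,ds+o(1)\Big)\ge K^{-1}c^{1/4}\|\rho'''\|\,\|\psi\| .
\]
The integral is positive because $(1+s)^{-3}$ decreases. Applying $(c\partial)^3$ to the equation and pairing with $\bar A\psi$ yields
\begin{equation}\label{e2}
\|a\rho\|_Y\le Kc^{-1/4}(\|r\|_Y+c\|W\|_X).
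\end{equation}
Together, \eqref{e1} and \eqref{e2} give \eqref{inv} for $L$. The estimate survives perturbations of norm $O(c)$. By \eqref{toep} it holds for $\Pi L$ and for $\mathcal L$.

\emph{Solvability for $\sigma>0$.} We use the classical index theorem of \cite{CH,C}. Let $T=\sum_ja_j(t)m_j(k)$ be a finite sum of products of multiplications and Fourier multipliers, with $a_j$ and $m_j$ continuous on $[-\infty,\infty]$. If its symbol has no zero on the boundary of the square $[-\infty,\infty]^2$, then $T$ is Fredholm on $L^2$. Up to sign, its index is the winding number of the symbol along that boundary.

Modulo compact operators, $(1+\Lambda)^3\Pi L\Pi(1+\Lambda)^{-5}+1-\Pi$ has this form. Its symbol is $1$ for $k\le0$, and
\[
(1+k)^{-2}\big(1+A^{-1}(-\eps k^2+icbk)\big)\qquad\text{for }k\ge0 .
\]
At $t=\pm\infty$ the second factor equals $1+ck/(1-\lambda)\pm i\eps k^2/(1-\lambda)^2$. At $k=\infty$ the symbol is $-\eps/A$. Along these three sides the argument increases by $\pi/2$, $\pi$ and $\pi/2$, so the index is $\pm1$.

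Since $\Pi L$ is injective, its index is $-1$. The injective map $(W,a)\mapsto\Pi LW-a\Pi\rho$ is therefore bijective. It commutes with $(W(t),a)\mapsto(\overline{W(-t)},\bar a)$, whose fixed points correspond to real even $w$ and real $a$. A Neumann series passes from $\Pi L$ to $\mathcal L$.

\emph{Solvability for $\sigma=0$.} Take a weak limit, as $\sigma\to0$, of the solutions for $\mathcal L=\mathcal F'(0)$. The term $a\rho$ disappears, since $a=O(\sigma^{-1/4})$ and $\|\rho\|=O(\sigma)$. Then use a Neumann series again.
\end{proof}

\subsection{Existence of a solution}

\begin{proposition}\label{Pex}
For small $c$ and $0\le\sigma\le c^4$, problem \eqref{rel} has a locally unique solution $(u,a)$. It is continuous in $\lambda$, and $\|u\|_{H^3}\le Kc$. If $\sigma>0$, then $|a|\le\sigma^{-1/4}$. If $\sigma=0$, then $u$ is $C^1$ in $\lambda$ and $\|\partial_\lambda u\|_{H^3}\le K$.

If $\sigma_j\to0$ and $\lambda_j\to\lambda$ at fixed $c$, the corresponding maps converge locally in $C^2$ to the map with $\sigma=0$.
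\end{proposition}

\begin{proof}
Starting from $u=0$, apply the iteration $u\mapsto\eps\kappa+c\cos\theta$ twenty times. Each step gains a factor $c$ and costs two derivatives. The result $u_*$ is $O(c)$, and $\mathcal F(u_*)=O(c^{21})$, in every Sobolev norm and together with their $\lambda$-derivatives. The coefficient $\sin\theta/z'$ of $cH'$ vanishes at $t=0$ by symmetry. Hence $\|\mathcal F'(u_*)-\mathcal F'(0)\|_{X\to Y}\le Kc$, and Lemma \ref{Llin} applies to $\mathcal F'(u_*)$.

We claim that, uniformly in $\sigma$, $\mathcal F$ is smooth into $H^3$ on a small ball of the norm
\[
\|u\|_{H^3}+\|u'\tanh t\|_{H^3}+\sigma\|u\|_{H^5}.
\]
For the term $\eps\kappa$ this follows from the Moser inequalities, since $H^3\subset C^2$. For $\cos\theta$, write $\theta=\theta_0+\vartheta$, where $\theta_0$ belongs to $z_0$ and $\vartheta=\im\log(1+\eta)$. Then $\vartheta$ is an odd element of the Banach algebra $\{v\in H^2:v\tanh t\in H^3\}$. The product of two odd elements of this algebra lies in $H^3$, because $|v|\le K\|v\|_{H^2}|\tanh t|$ for odd $v$. The claim now follows from
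\[
\cos\theta=\cos\theta_0-2\cos\theta_0\sin^2(\vartheta/2)-\sin\theta_0\sin\vartheta .
\]

The norm just used is at most $Kc^{-4}\|u\|_X$. So the second derivative of $\mathcal F:X\to Y$ is $O(c^{-8})$ near $u_*$. By \eqref{inv}, the contraction principle gives a unique solution in the ball $\|u-u_*\|_X\le c^9$, and
\[
\|u-u_*\|_X+\|a\rho\|_Y\le Kc^{20}.
\]
The implicit function theorem and \eqref{inv} give the statements about $\lambda$.

Finally, any weak $H^3$ limit as $\sigma_j\to0$ solves the problem with $\sigma=0$ and lies in the same ball. It is therefore the unique solution. Weak $H^3$ convergence of $u$ implies local $C^2$ convergence of $h$.
\end{proof}

The finger obtained for $\sigma=0$ is the one denoted by $\Gamma_\lambda$.

\section{Analysis near the Finger Tip}

In this section $c>0$ is fixed, and constants may depend on $c$ and on the limiting finger. Let $z_j\to z$, where $z$ is a finger with $\sigma=0$, and let $0<\eps_j\to0$. The numbers $\kappa_*$ and $\alpha$ are those of \eqref{tip}. We first show that $C^1$ convergence controls the curvature.

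\begin{lemma}\label{Lcurv}
If the $z_j$ are fingers and $c\kappa_*<\frac12$, then
\begin{equation}\label{curv}
\lim_{r\to0}\ \limsup_{j\to\infty}\ \sup_{0\le t\le r}|\kappa_j-\kappa_*|=0 .
\end{equation}
\end{lemma}

\begin{proof}
Put $p=(1-c\kappa_*)/(c\kappa_*)>1$ and fix a small $\vartheta>0$. Choose $s_0\le\vartheta$ such that the limiting finger satisfies
\[
|\kappa-\kappa_*|+|q/s-\kappa_*(1-c\kappa_*)|\le\vartheta\qquad\text{on }(0,2s_0].
\]
The functions $\theta_j$ and $q_j/s$ converge uniformly there. On $[s_0,2s_0]$, equation \eqref{real} reads $\eps_j\kappa_j'=c\sin\theta_j\,(\kappa_j-\kappa+o(1))$, which is strongly damped as $s$ decreases. By the mean value theorem, $\kappa_j$ is bounded at some point of $[\frac32s_0,2s_0]$. Hence $\kappa_j(s_0)\to\kappa(s_0)$.

Let $\delta=\theta_j-\kappa_*s$, and let $M$ be the supremum of $|\delta(x)|/x+|\delta'(x)|$ over $s\le x\le s_0$. As long as $M\le\sqrt\vartheta$, equation \eqref{real} gives
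\[
\eps_j\delta''=c\sin\theta_j\,\big(\delta'-p\delta/s+O(\vartheta)\big),\qquad \sin\theta_j\ge s/K .
\]
Solve this backwards from $s_0$. Then $\delta'(s)$ is an average of $p\delta(x)/x+O(\vartheta)$ over $x\in[s,s_0]$, for a probability measure under which $x-s$ has mean $O(\eps_j/s)$. Since $|(\delta/x)'|\le M/x$, for $s\ge R\sqrt{\eps_j}$ we get
\[
\delta'=p\,\delta/s+O(\vartheta+MR^{-2}),\qquad s(\delta/s)'=(p-1)\,\delta/s+O(\vartheta+MR^{-2}).
\]
As $p>1$, backward integration gives $M\le K(\vartheta+MR^{-2})$. For a fixed large $R$, it follows that $M\le K\vartheta$ down to $s=R\sqrt{\eps_j}$.

On $[0,R\sqrt{\eps_j}]$, rescale both $s$ and $\delta$ by $\sqrt{\eps_j}$. The equation then has bounded coefficients, and its data and forcing are $O(\vartheta)$. Gronwall's inequality gives $|\delta'|\le K\vartheta$ there too.
\end{proof}

Let $T_r=\{\tau:\re\tau\ge0,\ \im\tau\ge0,\ \re\tau+\im\tau\le r\}$.

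\begin{lemma}\label{Lcont}
Suppose that the $z_j$ are fingers, or solutions given by Proposition \ref{Pex}, and that \eqref{curv} holds. Then there is $r_0>0$ such that, for large $j$, $g_j$ extends to a holomorphic solution of \eqref{ode} on $T_{r_0}$ which is $C^1$ up to the boundary. The extensions converge uniformly to an extension $g$ of the normal of $z$. Moreover $\im g_j$ has the sign of $a_j$ on $(0,r_0]$, and vanishes there if $a_j=0$.
\end{lemma}

\begin{proof}
By \eqref{rho} and $|a_j|\le\sigma_j^{-1/4}$, we have $\sup|e_j/\tau|\to0$. Fix a small $\vartheta$. By \eqref{tip} and \eqref{curv}, there is $r_0\le\vartheta$ such that, for large $j$,
\[
|z_j'-\alpha|+\big|(1-f_j+e_j)/\tau-2\alpha\kappa_*(1-c\kappa_*)\big|\le\vartheta\qquad\text{on }T_{r_0},
\]
and $|P_j-\kappa_*|\le\vartheta$ on its imaginary side. We drop the index $j$.

For $0<r\le r_0$, solve \eqref{ode} along the segment $\tau=r(x+i(1-x))$, $0\le x\le1$, starting from the values on $\Gamma$. Put $D=(g-1-\alpha\kappa_*\tau)/r$ and $Q=P-\kappa_*$. Both are $O(\vartheta)$ at $x=0$. As long as they are at most $\sqrt\vartheta$,
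\[
D_x=O(|Q|+\vartheta),\qquad
2\eps Q_x=-c\,r(1-i)z'(1-g^{-2})\,Q+O\big(r^2(|D|+\vartheta)\big).
\]
Now $\re((1-i)\tau)=r$ on the whole segment. Hence
\[
\re\big[c\,r(1-i)z'(1-g^{-2})\big]\ge c\alpha^2\kappa_*r^2 .
\]
It follows that $|Q(x)|\le K(\vartheta+\sup_{[0,x]}|D|)$, whatever the size of $\eps/r^2$. Gronwall's inequality gives $|D|+|Q|\le K\vartheta$, so the solution exists on the whole segment.

The solution on each segment continues holomorphically to a neighbourhood of that segment in the quadrant. By uniqueness it agrees there with the values on $\Gamma$, and hence with the solutions on nearby segments. Picard iteration at $\tau=0$ does the same near the corner. This gives the extension to $T_{r_0}$.

The $g_j$ are uniformly Lipschitz. Every limit point is holomorphic and equals the normal of $z$ on the imaginary side, so the whole sequence converges.

On the axis, use $z$ as a real variable. The function $\beta=\im g_j$ satisfies
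\[
2\eps\beta_{zz}+c\re(1-g^{-2})\,\beta_z=\frac{2\re g}{|g|^4}(1-c\re P)\,\beta-\im e,\qquad \beta(0)=\beta_z(0)=0 .
\]
The initial values vanish because $g=1$ and $P=\kappa$ at the tip. The coefficient of $\beta$ on the right is positive, and by \eqref{rho} the term $-\im e$ has the sign of $a$. Two integrations, with an integrating factor, give a Volterra equation with positive kernel. So $\beta$ has the sign of $a$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{T1}(b).}
Condition \eqref{curv} holds, either by assumption or by Lemma \ref{Lcurv}. Since $a_j=0$, each $g_j$ is real on the axis by Lemma \ref{Lcont}. The same is true of the limit $g$, and Lemma \ref{Lref} applies. \qed

\medskip
Now let $c$ be small. By Proposition \ref{Pex} and Lemma \ref{Lcont}, the normal of each $\Gamma_\lambda$ extends to some $T_{r_0}$. There it solves
\begin{equation}\label{ku}
c(1-g^{-2})g_z+g^{-2}=f .
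\end{equation}
This equation is real and regular on the open axis, so $\im g$ has a constant sign there. Denote it by $S(\lambda)\in\{-1,0,1\}$. By Lemma \ref{Lref}, $\Gamma_\lambda$ is analytic if and only if $S(\lambda)=0$.

\begin{proposition}\label{Psign}
If $S(\lambda')S(\lambda'')<0$, then for all small $\sigma>0$ the solution of Proposition \ref{Pex} has $a=0$ for some $\lambda$ between $\lambda'$ and $\lambda''$. It is then a finger with parameters $(\sigma,c)$.
\end{proposition}

\begin{proof}
By Lemma \ref{Lcont}, for small $\sigma$ the number $a$ has the sign $S(\lambda')$ at $\lambda'$ and the sign $S(\lambda'')$ at $\lambda''$. It is continuous in $\lambda$.
\end{proof}

\section{Selection of Finger Width: Analysis near $\xi=\gamma$}

In this section $\sigma=0$ and $\lambda>\frac12$. We prove the following.

\begin{proposition}\label{Psel}
There are $n_0$ and $c_0$ such that, for $c<c_0$ and $n_0\le n\le N(\lambda_1)-\frac12$, the function $S$ has exactly one zero $\lambda_n$ with $|N(\lambda_n)-n|\le\frac12$. It changes sign there, and $N(\lambda_n)-n\to0$ as $n\to\infty$ and $c\to0$.
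\end{proposition}

\subsection{Derivation of the equation}
For $z=z_0$, the function $f$ equals $f_0=(\gamma-\xi)/(\gamma+\xi)$. Introduce a variable $\chi$, real on the axis, by
\begin{equation}\label{chi}
\frac{d\chi}{d\xi}=\frac{2f_0^{3/2}}{c(1-f_0)}\frac{dz_0}{d\xi}
=\frac{(1-\lambda)(\gamma-\xi)^{3/2}(\gamma+\xi)^{1/2}}{c\,\xi(1-\xi^2)} .
\end{equation}
The residue at $\xi=1$ shows that $\chi_*=\chi(\gamma)$ has imaginary part
\[
\Theta=\frac{\pi(2\lambda-1)^{3/2}}{2c(1-\lambda)}=\pi\Big(N(\lambda)+\frac3{10}\Big).
\]
From now on, primes on $v$, $f_0$, $\ell$, $\zeta$ and $d$ denote $\chi$-derivatives. Write
\[
g^{-2}=f_0\big(1+(1-f_0)v\big),\qquad \ell=\frac{f_0'}{f_0(1-f_0)},\qquad \zeta=\frac{f-f_0}{f_0(1-f_0)}=\frac{\eta}{(1+\eta)f_0}.
\]
Then \eqref{ku} becomes $v'=F(\chi,v)$, where
\begin{equation}\label{F}
F=(1+\eta)\frac{(1+(1-f_0)v)^{3/2}}{1-f_0v}\,(v-\zeta)-\ell\big(1+(1-2f_0)v\big).
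\end{equation}

By Lemma \ref{LA1}, part of the upper half of $\Gamma$, starting at the tip, is mapped to a concave decreasing curve $\mathcal C$. This curve comes from $\re\chi=-\infty$, passes above $\chi_*$, and ends on the line $\im\chi=\Theta$ at a distance of order $1/c$ to the right of $\chi_*$.

Fix a large $R$, and suppose that $\Theta\ge R$ and that $cR$ is small. Constants $K$ will not depend on $R$. Put
\[
\chi_0=\chi_*-R,\qquad \chi_1=\re\chi_0-\Theta,\qquad \chi_2=\re\chi_0+\Theta .
\]
Let $\chi_3$ be the point of $\mathcal C$ whose real part is midway between those of $\chi_*$ and of the end of $\mathcal C$. We use two closed regions:
\begin{itemize}
\item $\mathcal D$, bounded by $\mathcal C$ and the broken line through $-\infty,\chi_1,\chi_0,\chi_3$;
\item $\mathcal T$, the triangle with vertices $\chi_1,\chi_0,\chi_2$.
\end{itemize}
They share the side $I=[\chi_1,\chi_0]$. Put
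\[
\mu=c+|\chi-\chi_*|^{-1},\qquad \mu_1=|f_0|^{-1},\qquad \delta=\gamma-1 .
\]
By Lemma \ref{LA2}, on $\mathcal D\cup\mathcal T$ we have $\mu\le K/R$ and
\begin{equation}\label{coef}
|\ell|+|\zeta|+|\eta|+|d\xi/d\chi|\le K\mu,\qquad |\ell'|+|\zeta'|\le K\mu^2 .
\end{equation}

Call a path \emph{progressive} if it runs to the right with slope bounded by a fixed constant.

\begin{lemma}\label{Lfp}
Suppose that each point of a closed simply connected region is joined within it to a fixed end $\chi_e$ by a progressive path. We allow $\chi_e=+\infty$, with paths that are eventually horizontal. Let $F$ be holomorphic, with
\[
|F(\chi,0)|\le K\mu,\qquad |F_v-1|\le K(\mu+|v|)\quad\text{for }|v|\le\tfrac14,
\]
where $\mu$ and $|\nabla\log\mu|$ are sufficiently small. Then $v'=F$ has a holomorphic solution $v=O(\mu)$, with any prescribed end value of size $O(\mu)$ if $\chi_e$ is finite. Two solutions that are uniformly small on an infinite progressive path coincide.
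\end{lemma}

\begin{proof}
The right side of
\begin{equation}\label{int}
v(\chi)=e^{\chi-\chi_e}v(\chi_e)-\int_\chi^{\chi_e}e^{\chi-s}\big(F(s,v)-v\big)\,ds
\end{equation}
does not depend on the path; the first term is absent if $\chi_e$ is infinite. On a progressive path the kernel decays exponentially in arclength. So the right side is a contraction on a ball in the norm $\sup|v|/\mu$. The difference of two distinct small solutions grows exponentially along a progressive path, which gives the last statement.
\end{proof}

In $\mathcal D$ and in $\mathcal T$, progressive paths are obtained by moving horizontally to the boundary and then along it. Apply the lemma in $\mathcal D$ with end $\chi_3$, and with the end value that $v$ has on $\Gamma_\lambda$, which is $O(c)$. The solution $v$ agrees with the values on $\Gamma_\lambda$ along $\mathcal C$, so it represents the continuation of $g$. Apply the lemma also in $\mathcal T$, with $v^0(\chi_2)=0$. The solution $v^0$ is real on $[\chi_1,\chi_2]$. Hence, with $d=v-v^0$ on $I$,
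\begin{equation}\label{S}
S(\lambda)=-\sgn\im v(\chi_1)=-\sgn\im d(\chi_1).
\end{equation}

\subsection{Leading inner problem}
Let $c\to0$ and $\Theta\to\infty$. By Lemma \ref{LA2}, for bounded $\omega=\chi-\chi_*$ the equation $v'=F$ tends to
\begin{equation}\label{model}
v'=v(1+v)^{3/2}-\frac{2(1+v)}{5\omega}.
\end{equation}
Remove from the $\omega$-plane a large rhombus $K|\re\omega|+|\im\omega|<R_0$, and slit the rest along the negative axis. Lemma \ref{Lfp}, with $\mu=1/|\omega|$, gives a solution $v_\infty=O(1/\omega)$ there, and $v_\infty(\bar\omega)=\overline{v_\infty(\omega)}$.

\begin{lemma}\label{Lst}
The function $\im v_\infty(-R+i0)$ has a constant nonzero sign $s_*$ for large $R$.
\end{lemma}

\begin{proof}
Equation \eqref{model} is real on the negative axis, so the sign is constant. If it were zero, $v_\infty$ would be single-valued near infinity, and hence holomorphic at infinity. Then $V=(1+v_\infty)^{-1/2}$ would be a convergent series $\sum b_nx^n$ in $x=-1/\omega$, with $b_0=1$.

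In terms of $V$, equation \eqref{model} is
\[
V=(1-2\mathcal EV)^{-1/2},\qquad \mathcal E=\frac{d}{d\omega}-\frac1{5\omega},\qquad \mathcal Ex^n=(n+\tfrac15)x^{n+1}.
\]
The series $(1-2w)^{-1/2}=1+w+\cdots$ has positive coefficients. By induction, $b_{n+1}\ge(n+\frac15)b_n>0$. So the series diverges, a contradiction.
\end{proof}

The segments $[\chi_0,\chi_3]$ and $[\chi_0,\chi_2]$ converge, along subsequences, to progressive rays from $\omega=-R$. The first passes above the rhombus and the second below it. By the Arzel\`a--Ascoli theorem and the uniqueness in Lemma \ref{Lfp}, $v$ and $v^0$ converge on these rays to $v_\infty$. Therefore
\begin{equation}\label{d0}
d(\chi_0)\to2i\im v_\infty(-R+i0)\neq0 .
\end{equation}

\subsection{The phase and its derivative}
On $I$ we have $d'=Gd$, where $G$ is the mean of $F_v$ over the segment from $v^0$ to $v$. Hence $d$ does not vanish, and $\Psi=\arg d(\chi_1)$ is given by
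\begin{equation}\label{Psi}
\Psi=\arg d(\chi_0)-\im\int_{\chi_1}^{\chi_0}G\,d\chi .
\end{equation}
In the next two lemmas, $o(1)$ refers to the limit $c\to0$, $\Theta\to\infty$ at fixed $R$.

\begin{lemma}\label{Lph}
Modulo $2\pi$, we have $\Psi=\frac\pi2s_*+\frac{4\pi}5-\Theta+O(1/R)+o(1)$.
\end{lemma}

\begin{proof}
By \eqref{F} and \eqref{coef}, the function $\tilde v=v-\ell-\zeta$ satisfies $\tilde v'-\tilde v=O(\mu^2)$, and the same holds for $v^0$. Integrate as in \eqref{int}. On $I$ the end values contribute exponentially small terms, in $1/c$ for $v$ and in $\Theta$ for $v^0$. So both solutions equal $\ell+\zeta+O(\mu^2)$ on $I$.

Put $m=(3-f_0)/2$. Expanding \eqref{F},
\begin{equation}\label{Fv}
F_v=1+\eta+2mv-m\zeta-(1-2f_0)\ell+O(\mu^2),
\end{equation}
and therefore
\[
G=1+(2+f_0)\ell+(\eta+m\zeta)+O(\mu^2).
\]
We take the four terms in turn.
\begin{itemize}
\item The first contributes $\Theta$ to the imaginary part of the integral.
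\item The second has the primitive $2\log f_0-3\log(1-f_0)$, which is real at $\chi_1$. By Lemma \ref{LA2} it contributes $-4\pi/5+o(1)$.
\item The form $(\eta+m\zeta)\,d\chi$ has no pole at $\xi=1$, by \eqref{eta}, and is real on $(0,\gamma)$. Near $\gamma$ it is $O(|\gamma-\xi|^{1/2})\,d\xi$. Deform the path to run along the real line to $\gamma$ and then to $\xi(\chi_0)$. The contribution is $o(1)$.
\item The last contributes $O(1/R+c)$.
\end{itemize}
The lemma follows from \eqref{d0} and \eqref{Psi}.
\end{proof}

We now vary the width near a given value $\lambda$. We keep $z_0$, $f_0$, $\chi$, $\ell$ and the two regions fixed at that value, and denote the derivative with respect to the width by a dot. Equation \eqref{F} remains valid, with $1+\eta=z'/z_0'$ and $\zeta=(f-f_0)/(f_0(1-f_0))$. The solutions $v$ and $v^0$ are $C^1$ in the width, and \eqref{S} and \eqref{Psi} continue to hold.

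\begin{lemma}\label{Lder}
We have $\dot\Psi=-(1+o(1))\,d\Theta/d\lambda<0$.
\end{lemma}

\begin{proof}
Direct differentiation gives
\[
\dot\eta=\frac{1-\xi}{\lambda+(1-\lambda)\xi}+\frac{\dot h_\tau}{z_0'},\qquad
\dot\zeta=\frac1{f_0}\Big(\frac1{(1-\lambda)(1+\eta)}+\frac{\dot\eta}{(1+\eta)^2}\Big).
\]
By Proposition \ref{Pex}, \eqref{eta} and \eqref{coef},
\[
|\dot\eta|\le K|1-\xi|,\qquad |\dot\zeta|\le K\mu_1,\qquad |\dot\zeta'|\le K\mu\mu_1,\qquad |\nabla\log\mu_1|\le K\mu .
\]
The derivative $\dot v$ solves
\[
\dot v'=(1+O(\mu))\,\dot v-\dot\zeta+O(\mu\mu_1),
\]
and has a bounded end value. Formula \eqref{int} gives first $\dot v=O(\mu_1)$, and then $\dot v=\dot\zeta+O(\mu\mu_1)$ on $I$. The same holds for $\dot v^0$. Differentiating the expansion \eqref{Fv}, whose remainder is at least quadratic in $(v,\eta,\zeta,\ell)$, we find
\[
\dot G=\dot\eta+m\dot\zeta+O(\mu\mu_1).
\]

On $I$ we have $\mu\le K/|\omega|$ and, by Lemma \ref{LA2}, $\mu_1\le K\delta^{-1}(\Theta/|\omega|)^{2/5}$. So the error term has integral $O(\delta^{-1}\Theta^{2/5})$. By \eqref{d0}, $\dot d(\chi_0)/d(\chi_0)$ obeys the same bound, with a constant depending on $R$.

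The form $(\dot\eta+m\dot\zeta)\,d\chi$ is real on $(0,\gamma)$ and has a simple pole at $\xi=1$. Deform the path as before. The piece from $\gamma$ to $\xi(\chi_0)$ is again $O(\delta^{-1}\Theta^{2/5})$ for fixed $R$. The pole contributes to the imaginary part
\[
\Theta\,(\dot\eta+m\dot\zeta)\big|_{\xi=1}=\Theta\,\frac{2-\lambda}{(2\lambda-1)(1-\lambda)}=\frac{d\Theta}{d\lambda}.
\]
This is comparable to $\Theta/\delta$, and so dominates the errors.
\end{proof}

\noindent\textbf{Proof of Proposition \ref{Psel}.}
By Lemma \ref{Lph},
\[
\sin\Psi=s_*\sin(\pi N)+O(1/R)+o(1).
\]
Given $\vartheta\in(0,\frac14)$, choose $R$ large, and then $n_0$ large and $c_0$ small. By \eqref{S}, for $N\ge n_0-\frac12$ we have $S=-s_*\sgn\sin(\pi N)$ whenever $N$ is at distance at least $\vartheta$ from the integers. So in the interval $|N-n|\le\frac12$ the function $S$ has a zero, and all its zeros satisfy $|N-n|<\vartheta$.

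At any such zero, $\sin\Psi=0$, and the value $\cos\Psi=\pm1$ is determined by $n$, again by Lemma \ref{Lph}. There the derivative of $\im d(\chi_1)$ equals $|d(\chi_1)|\,\dot\Psi\cos\Psi$. By Lemma \ref{Lder}, $S$ changes sign at each of these zeros, and always in the same direction. Hence there is exactly one. Since $\vartheta$ is arbitrary, the last statement follows. \qed

\medskip
\noindent\textbf{Proof of Theorem \ref{T2}.}
Proposition \ref{Psel} and Lemma \ref{Lref} give the equivalence of (i) and (ii), and the asymptotic formula. The tip curvature of $\Gamma_\lambda$ is bounded uniformly in $c$, so Theorem \ref{T1}(b) shows that (iii) implies (ii).

Since $S$ changes sign at $\lambda_n$, Proposition \ref{Psign} shows that each neighbourhood of $\lambda_n$ contains a zero of $a(\cdot,\sigma)$ for all small $\sigma>0$. Choose a zero nearest to $\lambda_n$. The corresponding fingers converge to $\Gamma_{\lambda_n}$ locally in $C^2$, by Proposition \ref{Pex}. In particular (i) implies (iii). \qed

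\section{Conclusion and Discussion}

Kinetic undercooling alone allows a continuum of widths. An arbitrarily small surface tension removes the non-analytic fingers, and for small $c$ it retains every analytic finger $\Gamma_{\lambda_n}$ with $n\ge n_0$. This gives a physical basis for the analyticity requirement in \cite{CK,X}, and justifies the limit computed in \cite{G}. For these branches it also gives existence and local uniqueness of the analytic finger without the Stokes constant hypothesis of \cite{X}.

Several questions are not settled here. The existence half of the hypothesis is proved only for small $c$. The narrowest branches, with $n<n_0$, are covered by Theorem \ref{T1} and by the criterion in Proposition \ref{Psign}, but we have not shown that $S$ changes sign at each of them. The admissible size of $\sigma$ in Theorem \ref{T2} depends on $c$ and is not estimated. Stability is not addressed.

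\appendix
\section{Properties of the Function $\chi(\xi)$}

\begin{lemma}\label{LA1}
Let $\lambda>\frac12$. There is $s_1>0$ such that $\mathcal C=\chi(\{is:0<s\le s_1\})$ is the graph of a concave decreasing function with bounded slope. It comes from $\re\chi=-\infty$ and ends at $\chi_*+X$, where $K^{-1}\le cX\le K$.

A bounded subdomain of the quadrant, adjacent to the axis and to $(0,is_1)$, is mapped conformally onto the union of the strip $0<\im\chi<\Theta$, the ray $\chi_*+(-\infty,0)$, and the region between the line $\im\chi=\Theta$ and $\mathcal C$.
\end{lemma}

\begin{proof}
By \eqref{chi}, $\im\chi$ equals $0$ on $(0,1)$, equals $\Theta$ on $(1,\gamma)$, and decreases to $-\infty$ on $(\gamma,\infty)$. For $\xi=is$, the derivative $d\chi/ds$ has argument $-\arctan(s/\gamma)$. On this line $\im\chi$ decreases from $\pi\lambda^2/(2c(1-\lambda))>\Theta$ to $-\infty$. It takes the value $\Theta$ at one point $is_1$.

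Near $\gamma$, $\chi-\chi_*$ vanishes to order $5/2$. So two arcs of the level set $\im\chi=\Theta$ leave $\gamma$ into the open quadrant. Along one of them $\re\chi$ decreases, and along the other it increases. There are no interior critical points, so each arc ends on the boundary. The only available endpoints are $0$ and $is_1$, and each receives one arc of this level. Since $\re\chi\to-\infty$ at $0$, the first arc ends at $0$ and the second at $is_1$. Thus $X>0$.

The argument principle, applied to the two subdomains that the arcs cut off, gives the mapping statement. For $\lambda=\frac12$ the first arc is the axis and the second persists, so again $X>0$. The function $c\chi$ does not depend on $c$ and is continuous in $\lambda$. The uniform bounds follow by compactness of $[\frac12,\lambda_1]$.
\end{proof}

In particular, $\mathcal D\cup\mathcal T$ lies in the closure of this image. The slope of $[\chi_0,\chi_3]$ lies between $K^{-1}$ and $K$, so $|\omega|\ge R/K$ on $\mathcal D\cup\mathcal T$.

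\begin{lemma}\label{LA2}
The bounds \eqref{coef} hold on $\mathcal D\cup\mathcal T$, and $\mu_1\le K\delta^{-1}(\Theta/|\omega|)^{2/5}$ on $I$. If $c\to0$ and $\Theta\to\infty$, then for bounded $\omega$
\[
f_0,\ \eta,\ \zeta\to0,\qquad \omega\ell\to\tfrac25,\qquad \arg f_0(\chi_0)\to-\tfrac{2\pi}5 .
\]
\end{lemma}

\begin{proof}
Put $\xi=1+\delta x$. Near $x=0$ and near $x=1$, uniformly in $\lambda$,
\begin{equation}\label{resc}
\frac{d\chi}{dx}=-\frac\Theta\pi\,\frac{(1-x)^{3/2}}{x}\,E(\xi),
\end{equation}
where $E$ is holomorphic, positive for real $\xi$, bounded above and below, and $E(1)=1$. Points with $|x|\le1/K$ therefore have $\re\omega>2\Theta$ and $0\le\im\chi\le\Theta$, and lie outside $\mathcal D\cup\mathcal T$. So on $\mathcal D\cup\mathcal T$,
\begin{equation}\label{far}
\delta+|\gamma-\xi|\le K|1-\xi| .
\end{equation}
For $|\xi|\ge\frac12$ we also have
\begin{equation}\label{dist}
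|\omega|\le\frac{K|\gamma-\xi|^{5/2}}{c\,|1-\xi|}.
\end{equation}
If $|\gamma-\xi|\le\delta/2$, this follows by integrating \eqref{chi} along the segment from $\gamma$. Otherwise $|1-\xi|\le3|\gamma-\xi|$, and we integrate along a path of length $O(|\gamma-\xi|)$ on which \eqref{far} holds.

Explicitly,
\[
\ell=-\frac{c\gamma(1-\xi^2)}{(1-\lambda)(\gamma-\xi)^{5/2}(\gamma+\xi)^{1/2}} .
\]
Hence $|\ell|\le K/|\omega|$ for $|\xi|\ge\frac12$, and $|\ell|\le Kc$ for $|\xi|\le\frac12$. From \eqref{chi}, \eqref{eta} and \eqref{far},
\[
\Big|\frac{d\xi}{d\chi}\Big|\le K|\ell||\gamma-\xi|,\qquad
|\zeta|\le K|\ell||\gamma-\xi|^{3/2},\qquad
|\ell_\xi|+|\zeta_\xi|\le\frac{K|\ell|}{|\gamma-\xi|}.
\]
These give \eqref{coef}.

Since $\Theta$ is comparable to $\delta^{3/2}/c$, inequalities \eqref{far} and \eqref{dist} give $|\gamma-\xi|\ge K^{-1}\delta(|\omega|/\Theta)^{2/5}$ for $|\xi|\ge\frac12$. This is the bound on $\mu_1$ there. For $|\xi|\le\frac12$ the bound is immediate, because $|\omega|\le3\Theta$ on $I$.

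Finally, by \eqref{resc}, bounded $\omega$ corresponds to $x\to1$ when $\Theta\to\infty$. There $\omega$ is asymptotic to a positive multiple of $f_0^{5/2}$, with $\arg f_0$ running from $0$ to $-\pi$ across the quadrant. The point $\chi_0$ has $\arg\omega=-\pi$. The stated limits follow.
\end{proof}

\end{document}
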